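\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\eq}[1]{Eq.(\ref{#1})}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\D{\Delta}
\def\tr{\mathop{\rm tr}}
\def\Tr{\mathop{\rm Tr}}
\begin{document}

\begin{center}
{\Large Improved upper bound for the ground-state energy of the\\
two-dimensional quantum antiferromagnet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2in}

\begin{abstract}
We use reflection positivity to subtract the energy of the seams from a
variational state of the square-lattice antiferromagnet that is a product over
strips. The inequality holds at any anisotropy $\D\geq0$. For the isotropic
$s=1/2$ model we apply it to a published certified trial state and obtain the
rigorous bound $e\leq-0.66837$ per site. The best previous rigorous bound was
$-0.668047$. The same method bounds $e$ from both sides by the energies of three
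finite tori, without extrapolation.
\end{abstract}

The square-lattice antiferromagnet
\be
H=\sum_{<ij>}\left(S_i^xS_j^x+S_i^yS_j^y+\D\,S_i^zS_j^z\right),\qquad s=1/2,
\label{H}
\ee
is a standard test for many-body methods, and upper bounds for its ground-state
energy per site $e$ enter the proofs of long-range order \cite{KLS,C}. At $\D=1$
the extrapolation of Monte Carlo data gives $e=-0.669441857(7)$ \cite{S}.
Tensor-network calculations come close to this value \cite{TN}, but they rely on
extrapolation in size or on approximate contraction, and so do not give certified
bounds for the infinite lattice. Ovchinnikov \cite{O} used the two-dimensional
Jordan--Wigner transformation to prove $e\leq-0.66068$, that is $-0.33034$ per
bond. This bound was improved recently by Chadha, Wang, Nosov, Scheer and Khalaf
\cite{C}. They covered the lattice with strips of width 12, put a matrix product
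state on each strip, and enclosed the energy by interval arithmetic. The product
of the strip states has energy at most $-0.661161$ per site. After adding a circuit
of four-spin and eight-spin gates along the seams between the strips they reached
$e\leq-0.668047$. To our knowledge this is the best rigorous bound so far.

In this letter we show that the seams need not be repaired. Any product over strips
loses energy at the seams, and a strip of width two gives a lower bound for this
loss. The loss can therefore be subtracted. For the isotropic model we prove
\be
e\leq-0.66837 \qquad (-0.334185\ \mbox{per bond}).
\label{main}
\ee
The only numerical input to \eq{main} is the certified value $-0.661161$ of
ref.\cite{C}, which we quote and have not recomputed. The rest of the proof is
given below and can be checked by hand.

The method rests on reflection positivity \cite{DLS}, which we use through the
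transfer matrix in a spatial direction \cite{Su}. Inequality (\ref{I1}) below is a
form of the chessboard estimate \cite{FILS}. Reflection inequalities for
ground-state energies appear in refs.\cite{KLS,LS,WS}. Bounding a bulk quantity by
comparing strips of different widths is known for classical lattice models
\cite{CW}. The new steps are the subtraction formula (\ref{sub}), the evaluation of
the constant in it, and the bound (\ref{tori}) in terms of tori.

Let $\D\geq0$ and $(J_x,J_y,J_z)=(1,1,\D)$. Consider an even number $N$ of layers,
all containing the same number of spins, with the Hamiltonian
\[
\sum_r H_r+\sum_r\sum_{\mu\geq1}O_\mu^{(r)}O_\mu^{(r+1)} .
\]
Here $H_r$ acts in the layer $r$, and $O_\mu$ runs over the operators
$\sqrt{J_\alpha}\,S_j^\alpha$ of one layer. The layers form either a ring or an
open chain. Put $\tau=\beta/P$, $V_0=1$ and $V_\mu=i\sqrt{\tau}\,O_\mu$, so that
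\[
U_r\equiv1-\tau\sum_{\mu\geq1}O_\mu^{(r)}O_\mu^{(r+1)}
=\sum_{\mu\geq0}V_\mu^{(r)}V_\mu^{(r+1)} .
\]
By the Trotter formula the partition function is the limit as $P\to\infty$ of
\[
Z_P=\Tr\Big(\prod_r e^{-\tau H_r}\prod_{r\ \rm odd}U_r\prod_{r\ \rm even}U_r\Big)^P .
\]
When the $U_r$ are expanded, each pair of adjacent layers carries a sequence of
indices $p=(p_1,\ldots,p_P)$, and the trace factorizes over the layers. Define the
finite matrices and vectors
\[
R_r(p,q)=\tr\prod_{t=1}^P\left(e^{-\tau H_r}V_{p_t}V_{q_t}\right),\qquad
f_r(p)=\tr\prod_{t=1}^P\left(e^{-\tau H_r}V_{p_t}\right).
\]
For the ring and the open chain respectively we get
\be
Z_P=\Tr\left(R_1^TR_2R_3^T\cdots R_N\right),\qquad
Z_P=f_1^T\,R_2R_3^T\cdots R_{N-1}^T\,f_N .
\label{Z}
\ee
The time reversal $\theta$ is antiunitary and changes the sign of every spin, so it
commutes with all the $V_\mu$. Replacing $H_r$ by $\theta H_r\theta^{-1}$ reverses
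the magnetic fields in the layer and replaces $R_r$, $f_r$ by their complex
conjugates. In particular $R_r$ is real for a layer without fields.

Let ${\cal E}_\ell(H_r)$ be the ground-state energy of a ring of $\ell$ layers
($\ell$ even) in which $H_r$ and $\theta H_r\theta^{-1}$ alternate. For this ring
\eq{Z} gives $Z_P=\Tr(R_r^T\bar R_r)^{\ell/2}=\sum_i\sigma_i^\ell$, where $\sigma_i$
are the singular values of $R_r$. The norm
$\|R_r\|_\ell=(\sum_i\sigma_i^\ell)^{1/\ell}$ does not increase with $\ell$ and is
not less than $\sigma_{\max}$. We now derive three inequalities for $Z_P$. In each
of them we take $P\to\infty$, apply $-\beta^{-1}\ln$, and let $\beta\to\infty$.

First, for a ring of $N\geq\ell$ arbitrary layers the H\"older inequality gives
$|Z_P|\leq\prod_r\|R_r\|_N\leq\prod_r\|R_r\|_\ell$. Its ground-state energy
therefore obeys
\be
E\geq\frac1\ell\sum_{r=1}^N{\cal E}_\ell(H_r).
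\label{I1}
\ee
Second, take identical layers without fields. For even $L\leq M$ and any even $N$
we have $\sum_i\sigma_i^M\leq\|R\|_N^{M-L}\sum_i\sigma_i^L$, and so
\be
{\cal E}_M\geq{\cal E}_L+(M-L)\,{\cal E}_N/N .
\label{I2}
\ee
Third, take an open chain of $W$ such layers ($W$ even), with arbitrary fields
$\{h\}$ added in the first layer and $\{h'\}$ in the last one. Call its energy
$E_W(h,h')$. The matrix $T=RR^T$ is real and positive semidefinite, with norm
$\sigma_{\max}^2$. For even $n$, $2\leq n<W$, the Schwarz inequality gives
\[
\left|f^TT^{(W-2)/2}f'\right|\leq\|R\|_N^{W-n}
\left(f^TT^{(n-2)/2}\bar f\right)^{1/2}
\left(f'^TT^{(n-2)/2}\bar f'\right)^{1/2}.
\]
The two brackets describe chains of $n$ layers with opposite fields at the two
ends. Hence
\be
E_W(h,h')\geq\tfrac12E_n(h,-h)+\tfrac12E_n(h',-h')+(W-n)\,{\cal E}_N/N .
\label{I3}
\ee

We can now derive the subtraction formula. Consider the $n$-leg ladder with $\ell$
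rungs, periodic along its length. Put on its two outer legs the staggered field
with the components $\pm J_\alpha m_\alpha$, the signs following the sublattices.
Write its ground-state energy as $-\ell F_{n,\ell}(\vec m)$, and define
\[
Q(\vec m)=\sum_\alpha J_\alpha m_\alpha^2,\qquad
G_{n,\ell}=\max_{|\vec m|\leq1/2}\left[F_{n,\ell}(\vec m)-Q(\vec m)\right].
\]
{\it Suppose that a state of the infinite lattice is a product over parallel strips
of even width $W$, and that its energy per site, including the bonds between the
strips, is at most $\varepsilon$. Then for all even $\ell\geq4$ and even $n$,
$2\leq n<W$,}
\be
e\leq\frac{W\varepsilon+G_{n,\ell}}{W-n}.
\label{sub}
\ee

To prove this, restrict the state to $\nu\geq2$ adjacent strips of even length
$N\geq\ell$ and close this box into a torus. Closing it changes the energy by
$O(N+\nu W)$. The state factorizes across each seam, so a seam bond contributes
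$\sum_\alpha J_\alpha m_\alpha m'_\alpha$, where $\vec m$ and $\vec m'$ are the mean
spins at its ends. This is at least $-\frac12Q(\vec m)-\frac12Q(\vec m')$. It
follows that $\langle H\rangle$ is at least the sum over the strips of
\[
\langle H_{\rm strip}\rangle-\frac12\sum_jQ(\vec m_j)
=\Big\langle H_{\rm strip}-\sum_{j,\alpha}J_\alpha m_{j\alpha}S_j^\alpha\Big\rangle
+\frac12\sum_jQ(\vec m_j),
\]
where $j$ runs over the $2N$ edge sites of the strip. The expectation value on the
right is not less than the ground-state energy of the strip in the edge fields
$J_\alpha m_{j\alpha}$. Apply \eq{I3} to this strip, with the legs as layers. Then
${\cal E}_N/N=Ne_N$, where $e_N$ is the energy per site of the $N\times N$ torus.
Next apply \eq{I1} to each of the two resulting $n$-leg ladders, now with the rungs
as layers. Every rung carries opposite fields at its ends, so its
${\cal E}_\ell/\ell$ equals $-F_{n,\ell}(\vec m_j)$. Each strip thus contributes at
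least
\[
(W-n)Ne_N-\frac12\sum_j\left[F_{n,\ell}(\vec m_j)-Q(\vec m_j)\right]
\geq N\left[(W-n)e_N-G_{n,\ell}\right].
\]
Dividing by $\nu N$ and letting $\nu,N\to\infty$ we obtain
$W\varepsilon\geq(W-n)e-G_{n,\ell}$, which is \eq{sub}. No symmetry or translation
invariance of the trial state has been assumed.

It remains to bound the constant from above. We take $\D=1$, $n=2$ and $\ell=6$.
By rotational invariance $F_{2,\ell}$ depends only on $h=|\vec m|$, and we denote
it by $F_\ell(h)$ and direct the field along $z$. The function $F_\ell(h)$ is
convex, being a maximum of linear functions. By \eq{I1}, $F_6\leq F_4$. It is
therefore enough to bound $F_6$ or $F_4$ at a few values of $h$.

The ladder has a ground state with total $S^z=0$, by an argument of the kind given
in ref.\cite{LS}. Take the two legs as the layers of an open chain. They are time
reverses of each other. Let $X_p$ be the operator product in the definition of
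$f(p)$, and let $\Omega=\sum_\sigma|\sigma\rangle\otimes\theta|\sigma\rangle$, which
is a product of rung singlets. The expectation value in $\Omega$ of the Trotter
product equals $\sum_p\tr X_pX_p^\dagger$. This is at least
$2^{-\ell}\sum_p|\tr X_p|^2=2^{-\ell}Z_P$. Thus
$\langle\Omega|e^{-\beta H}|\Omega\rangle\geq2^{-\ell}\Tr e^{-\beta H}$ for all
$\beta$, and $\Omega$ overlaps a ground state. Since $\Omega$ has $S^z=0$, the
claim follows.

A configuration with $S^z=0$ is obtained from the N\'eel state favoured by the
field by reversing $k$ spins on each sublattice. Let $2D$ be the number of bonds
with parallel spins. The diagonal element of the Hamiltonian is
$-3\ell/4-\ell h+D+2kh$. After a rotation by $\pi$ about $z$ on one sublattice,
the exchange of two antiparallel neighbours has the matrix element $-1/2$. For a
function $\psi$ of the configuration, let $\Sigma$ be the sum of $\psi$ over the
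$3\ell-2D$ configurations reached by one exchange. Suppose that $\psi>0$ and that
in every configuration
\be
2\,(D+2kh+x)\,\psi\geq\Sigma .
\label{barta}
\ee
Then $H\psi\geq-(3\ell/4+\ell h+x)\psi$ componentwise. The ground state can be
chosen non-negative, and the scalar product with it gives Barta's bound \cite{B}
\be
F_\ell(h)\leq\frac34+h+\frac x\ell .
\label{F}
\ee

Each rung has one site of each sublattice. We write a configuration as a cyclic
word with one letter per rung: $0$ if neither spin is reversed, $a$ or $b$ if only
the spin on the first or on the second sublattice is reversed, and $d$ if both are.
The exchanges are $0\leftrightarrow d$ on a rung, and
\[
00\leftrightarrow ab,\qquad dd\leftrightarrow ab,\qquad
0a\leftrightarrow ad,\qquad 0b\leftrightarrow bd
\]
together with their mirror images on adjacent rungs. We take $\psi$ invariant under
rotations and reflections of the word and under $a\leftrightarrow b$.

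For $\ell=6$ the 924 configurations fall into 70 classes. The classes $o$, $u_j$,
$v_j$ with $k=0,1,2$ are listed in Table 1, and the classes $w_j$ with $k=3$ in
Table 2. The name of a class also denotes the value of $\psi$ on it. Reversing all
the spins maps each class to a barred class with the same $D$ and with $k$ replaced
by $6-k$. For $k=3$ we have $\bar w_j=w_{j'}$, where $j\to j'$ interchanges
\[
5\leftrightarrow8,\qquad7\leftrightarrow12,\qquad11\leftrightarrow14,\qquad
18\leftrightarrow20
\]
and fixes the other indices. The sum $\Sigma$ for a barred class is obtained by
barring every term. For $w_j$ it is $\Sigma=s_j+\bar s_{j'}$, where $s_j$ is the
part coming from $k=2$. As a check on the enumeration, the sizes of the classes add
up to $\binom6k^2$, and the coefficients in each $\Sigma$ add up to $18-2D$.

\begin{table}[t]
\centering\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{llrcl|rr|rr}
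\hline
 & & & & & \multicolumn{2}{c|}{$h=0.35$} & \multicolumn{2}{c}{$h=0.42$}\\
 & word & size & $D$ & $\Sigma$ & $\psi$ & $\bar\psi$ & $\psi$ & $\bar\psi$\\
\hline
$o$ & 000000 & 1 & 0 & $6u_1+12u_2$ & 100000 & 1442 & 100000 & 854\\
\hline
$u_1$ & d00000 & 6 & 2 & $o+2v_1+2v_2+v_3+4v_4+4v_8$ & 18546 & 1070 & 17520 & 720\\
$u_2$ & ab0000 & 12 & 2 & $o+v_1+2v_4+2v_7+2v_8+2v_{11}+2v_{12}+v_{16}+v_{17}$ & 17749 & 864 & 16847 & 576\\
$u_3$ & a0b000 & 12 & 3 & $2v_4+2v_5+2v_6+v_7+v_9+2v_{13}+2v_{14}$ & 1602 & 376 & 1364 & 263\\
$u_4$ & a00b00 & 6 & 3 & $4v_5+4v_6+2v_{10}+2v_{11}$ & 1266 & 360 & 1064 & 254\\
\hline
$v_1$ & dd0000 & 6 & 2 & $2u_1+2u_2+2w_1+2w_2+4w_4+2w_7$ & 9738 & 2172 & 8560 & 1604\\
$v_2$ & d0d000 & 6 & 4 & $2u_1+w_1+2w_2+w_3+4w_{10}$ & 3494 & 838 & 3109 & 633\\
$v_3$ & d00d00 & 3 & 4 & $2u_1+4w_2+4w_{12}$ & 3500 & 982 & 3113 & 751\\
$v_4$ & dab000 & 24 & 3 & $u_1+u_2+u_3+w_1+w_4+w_8+w_{10}+w_{12}+w_{16}+w_{17}+w_{22}+w_{23}$ & 4270 & 1068 & 3761 & 797\\
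$v_5$ & da0b00 & 24 & 4 & $u_3+u_4+w_4+w_5+w_8+w_{11}+w_{12}+w_{13}+w_{19}+w_{20}$ & 666 & 519 & 529 & 398\\
$v_6$ & da00b0 & 24 & 4 & $u_3+u_4+w_5+w_6+w_8+w_9+w_{11}+w_{13}+w_{15}+w_{16}$ & 511 & 327 & 406 & 245\\
$v_7$ & da000b & 12 & 3 & $2u_2+u_3+2w_6+2w_8+w_{14}+2w_{18}+2w_{19}$ & 3772 & 530 & 3372 & 380\\
$v_8$ & d0ab00 & 24 & 4 & $u_1+u_2+w_2+w_4+w_7+w_8+w_{10}+w_{14}+w_{16}+w_{17}$ & 3315 & 628 & 2967 & 468\\
$v_9$ & d0a0b0 & 12 & 5 & $u_3+2w_5+2w_9+2w_{10}+w_{14}$ & 312 & 236 & 249 & 181\\
$v_{10}$ & aabb00 & 12 & 5 & $u_4+w_6+2w_{15}+2w_{20}+w_{24}+w_{25}$ & 236 & 204 & 188 & 159\\
$v_{11}$ & abab00 & 12 & 3 & $2u_2+u_4+2w_4+w_6+2w_{16}+2w_{19}+w_{25}+w_{26}$ & 4144 & 1025 & 3658 & 767\\
$v_{12}$ & abba00 & 12 & 4 & $2u_2+2w_4+2w_{17}+2w_{18}+2w_{25}$ & 3173 & 582 & 2852 & 436\\
$v_{13}$ & aab0b0 & 24 & 5 & $u_3+w_5+w_{15}+w_{17}+w_{18}+w_{20}+w_{21}+w_{23}$ & 294 & 216 & 237 & 167\\
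$v_{14}$ & aba0b0 & 12 & 4 & $2u_3+2w_5+2w_{16}+2w_{19}+2w_{22}$ & 738 & 537 & 588 & 410\\
$v_{15}$ & aa0bb0 & 6 & 6 & $4w_{20}+2w_{21}$ & 45 & 132 & 33 & 107\\
$v_{16}$ & ab0ab0 & 6 & 4 & $2u_2+2w_7+4w_{19}+2w_{22}$ & 3227 & 616 & 2892 & 459\\
$v_{17}$ & ab0ba0 & 6 & 4 & $2u_2+2w_7+4w_{18}+2w_{23}$ & 3104 & 399 & 2802 & 290\\
\hline
\end{tabular}
\caption{Six rungs, $k=0,1,2$. The columns $\bar\psi$ give the values on the barred
classes, which have $k=6,5,4$.}
\end{table}

\begin{table}[t]
\centering\scriptsize
\begin{tabular}{llrcl|r|r}
\hline
 & word & size & $D$ & $s_j$ & $h=0.35$ & $h=0.42$\\
\hline
$w_1$ & ddd000 & 6 & 2 & $2v_1+v_2+4v_4$ & 4326 & 3492\\
$w_2$ & dd0d00 & 12 & 4 & $v_1+v_2+v_3+2v_8$ & 1853 & 1530\\
$w_3$ & d0d0d0 & 2 & 6 & $3v_2$ & 669 & 559\\
$w_4$ & ddab00 & 24 & 3 & $v_1+v_4+v_5+v_8+v_{11}+v_{12}$ & 2329 & 1899\\
$w_5$ & dda0b0 & 24 & 4 & $v_5+v_6+v_9+v_{13}+v_{14}$ & 363 & 267\\
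$w_6$ & dda00b & 12 & 3 & $2v_6+2v_7+v_{10}+v_{11}$ & 1182 & 963\\
$w_7$ & dd0ab0 & 12 & 4 & $v_1+2v_8+v_{16}+v_{17}$ & 1739 & 1448\\
$w_8$ & dadb00 & 24 & 4 & $v_4+v_5+v_6+v_7+v_8$ & 931 & 772\\
$w_9$ & dad0b0 & 12 & 5 & $2v_6+2v_9$ & 159 & 120\\
$w_{10}$ & d0dab0 & 24 & 5 & $v_2+v_4+v_8+v_9$ & 812 & 672\\
$w_{11}$ & d0da0b & 12 & 5 & $2v_5+2v_6$ & 251 & 186\\
$w_{12}$ & dabd00 & 12 & 4 & $v_3+2v_4+2v_5$ & 1154 & 930\\
$w_{13}$ & da0db0 & 12 & 5 & $2v_5+2v_6$ & 232 & 175\\
$w_{14}$ & da0d0b & 12 & 5 & $v_7+2v_8+v_9$ & 712 & 599\\
$w_{15}$ & daabb0 & 24 & 6 & $v_6+v_{10}+v_{13}$ & 92 & 70\\
$w_{16}$ & dabab0 & 24 & 4 & $v_4+v_6+v_8+v_{11}+v_{14}$ & 1073 & 873\\
$w_{17}$ & dabba0 & 24 & 5 & $v_4+v_8+v_{12}+v_{13}$ & 777 & 646\\
$w_{18}$ & daab0b & 24 & 5 & $v_7+v_{12}+v_{13}+v_{17}$ & 655 & 558\\
$w_{19}$ & daba0b & 24 & 4 & $v_5+v_7+v_{11}+v_{14}+v_{16}$ & 1022 & 835\\
$w_{20}$ & dbaa0b & 24 & 5 & $v_5+v_{10}+v_{13}+v_{15}$ & 171 & 125\\
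$w_{21}$ & daa0bb & 12 & 6 & $2v_{13}+v_{15}$ & 62 & 48\\
$w_{22}$ & dab0ab & 12 & 4 & $2v_4+2v_{14}+v_{16}$ & 1106 & 898\\
$w_{23}$ & dab0ba & 12 & 4 & $2v_4+2v_{13}+v_{17}$ & 985 & 808\\
$w_{24}$ & aaabbb & 6 & 7 & $2v_{10}$ & 42 & 32\\
$w_{25}$ & aababb & 12 & 5 & $v_{10}+v_{11}+2v_{12}$ & 753 & 627\\
$w_{26}$ & ababab & 2 & 3 & $6v_{11}$ & 2307 & 1882\\
\hline
\end{tabular}
\caption{Six rungs, $k=3$. The last two columns give $\psi$.}
\end{table}

Substitution shows that the integers in the tables satisfy all 70 inequalities
(\ref{barta}), with $x=1.622$ at $h=0.35$ and with $x=1.537$ at $h=0.42$. For
example, at $h=0.35$ the inequalities for $o$, $v_{13}$ and $w_5$ are
\[
3.244\cdot100000\geq324264,\qquad16.044\cdot294\geq4707,\qquad
15.444\cdot363\geq2521+3072 .
\]

Away from the maximum of $F_6(h)-h^2$ the ladder with four rungs is accurate
enough. This ladder is a cube, in which each site is joined to every site of the
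other sublattice except the opposite vertex. The pair $(k,D)$ then determines a
configuration up to a symmetry of the cube, and we can take $\psi=y_{kD}$. Table 3
gives the nine sums $\Sigma$ and solutions of \eq{barta} for three values of $h$.

\begin{table}[t]
\centering\small
\begin{tabular}{lrl|r|r|r}
\hline
 & & & $h=0$ & $h=0.2$ & $h=0.6$\\
 & size & $\Sigma$ & $x=1.84$ & $x=1.316$ & $x=0.936$\\
\hline
$y_{00}$ & 1 & $12y_{12}$ & 10000 & 10000 & 10000\\
$y_{12}$ & 12 & $y_{00}+2y_{22}+4y_{23}+y_{24}$ & 3050 & 2190 & 1555\\
$y_{13}$ & 4 & $6y_{23}$ & 900 & 435 & 180\\
$y_{22}$ & 6 & $4y_{12}+4y_{32}$ & 3180 & 1500 & 672\\
$y_{23}$ & 24 & $2y_{12}+y_{13}+2y_{32}+y_{33}$ & 1450 & 683 & 308\\
$y_{24}$ & 6 & $2y_{12}+2y_{32}$ & 1050 & 505 & 245\\
$y_{32}$ & 12 & $2y_{22}+4y_{23}+y_{24}+y_{40}$ & 3050 & 896 & 236\\
$y_{33}$ & 4 & $6y_{23}$ & 900 & 372 & 123\\
$y_{40}$ & 1 & $12y_{32}$ & 10000 & 1844 & 247\\
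\hline
\end{tabular}
\caption{Four rungs.}
\end{table}

From \eq{F} and $F_6\leq F_4$ we now have
\[
\begin{array}{c|ccccc}
h & 0 & 0.2 & 0.35 & 0.42 & 0.6\\ \hline
F_6(h)\leq & 1.21 & 1.279 & 1.370334 & 1.426167 & 1.584
\end{array}
\]
By convexity $F_6$ lies below the chords joining these points. If a chord is
$c_0+c_1h$, then $F_6(h)-h^2\leq c_0+c_1^2/4$ on its interval. For the four
intervals these numbers are less than $1.23976$, $1.24991$, $1.25022$ and
$1.25011$. Hence
\[
G_{2,6}\leq1.25022 .
\]
The strip state of ref.\cite{C} (their Eq.~(22) without seam gates, and Fig.~2(b))
is a product over strips with $W=12$ and has $\varepsilon=-0.661161$. Then \eq{sub}
gives
\[
e\leq\frac{-12\cdot0.661161+1.25022}{10}=-0.6683712 ,
\]
which proves \eq{main}. This is $0.16\%$ above the Monte Carlo value. The
corresponding figures are $0.21\%$ for the best bound of ref.\cite{C} and $1.3\%$
for ref.\cite{O}.

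For the anisotropic model the formula (\ref{sub}) holds as it stands at every
$\D\geq0$. It is stronger than the variational bound $e\leq\varepsilon$ whenever
$\varepsilon<-G_{n,\ell}/n$, and the constant $G_{n,\ell}$ requires only a finite
ladder. We have evaluated this constant only at $\D=1$. The isotropic ground state,
averaged over spin rotations, is a trial state at any $\D$, so \eq{main} also
implies $e\leq-0.22279\,(2+\D)$. This last bound is accurate only near $\D=1$.

The same inequalities give a bound in terms of periodic lattices, again at every
$\D\geq0$. Let $e-\delta(L,L')$ be the energy per site of the $L\times L'$ torus,
with even sides. By \eq{I1}, $\delta$ does not increase in either argument. It
tends to zero when both are large, so $\delta\geq0$. Taking $N\to\infty$ in \eq{I2}
we find
\be
\delta(M,L')\leq t\,\delta(L,L')+(1-t)\,\delta(\infty,L'),\qquad t=L/M\leq1 .
\label{conv}
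\ee
Using this in both directions, with $\delta(\infty,\infty)=0$, gives
\[
\delta(M,M)\leq t^2\delta(L,L)+2t(1-t)\,\delta(L,\infty).
\]
For even $K\leq L$, \eq{conv} also gives
$\delta(L,\infty)\leq(K/L)\,\delta(K,\infty)\leq(K/L)\,\delta(K,K)$. We substitute
$\delta(L,L)=e-e_L$ and solve for $e$. For all even $4\leq K\leq L<M$ the result is
\be
e_M\leq e\leq\frac{M^2e_M-L^2e_L-2K(M-L)\,e_K}{(M-L)(M+L-2K)} .
\label{tori}
\ee
In particular $e_{2L}\leq e\leq4e_{2L}-3e_L$. The width of this interval is at most
$3(e-e_L)$, so the bounds converge as fast as the torus energies themselves,
whatever that rate is.

At $\D=1$, Table I of ref.\cite{S} gives $e_{56}=-0.66945502(3)$,
$e_{88}=-0.66944530(3)$ and $e_{96}=-0.66944454(3)$. The upper bound in \eq{tori}
is $16e_{96}-\frac{121}9e_{88}-\frac{14}9e_{56}$, and we find
\be
-0.66944454(3)\leq e\leq-0.6694180(6),
\label{mc}
\ee
where the errors are treated as independent. Unlike \eq{main}, these numbers are
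not certified, since they carry the errors of the simulations. They do not,
however, depend on any assumed form of the finite-size corrections.

In conclusion, reflection positivity allows one to remove most of the seam energy
from a trial state that is a product over strips. With a ladder of twelve spins as
the reference system, this lowers the best rigorous upper bound for the isotropic
antiferromagnet from $-0.668047$ to $-0.66837$ per site. The inequalities
(\ref{sub}) and (\ref{tori}) hold for all $\D\geq0$, and \eq{sub} can be used with
wider reference ladders wherever their energies can be bounded from below.

\end{document}
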